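\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A Short Proof of the Game-Theoretic Channel Coding Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li recently recast channel coding as a deterministic game in which the encoder insures itself against decoding error. The main theorem of that work bounds the capacity of the game by a min-max divergence, with equality for pointwise closed and concave channels. Its proof uses a calculus of pricing cones, a minimax theorem, a covering argument and Shannon's coding theorem. We give a short, self-contained proof of the full theorem which needs none of these. Both directions follow from a one-letter inequality for the exponential moment of a portfolio. In the direct part, each new codeword is built letter by letter against the sum of the earlier ones, so that no input distribution, mutual information or random codebook is involved.
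\end{abstract}

\section{Introduction}

The channel coding theorem \cite{shannon1948} concerns a channel whose outputs are random. In the channel coding game of Li \cite{li2026}, the outputs are picked by an adversary instead, and the channel is a menu of insurance contracts, called portfolios, available to the encoder. A rate is achievable if the encoder can keep its worst-case loss, including a unit penalty for a decoding error, arbitrarily small. The model covers memoryless channels and zero-error channels, with or without feedback.

The main result of \cite{li2026} states that the capacity of a channel $W$ is at most the information capacity $\mathrm{I}(A)$ of the set $A$ of all portfolios that $W$ offers, and that the two agree under a concavity condition. Although $\mathrm{I}(A)$ is defined in terms of output distributions alone, the original achievability proof first converts it into an optimized mutual information, and then invokes Shannon's theorem. This suggests the following question:

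\smallskip

\emph{Can both halves of the theorem be read off directly from the definition of $\mathrm{I}(A)$, without passing through the conventional coding theorem?}

\smallskip

We show that they can. The quantity to consider is the exponential moment $\langle q,2^{-a}\rangle=\sum_{y}q(y)2^{-a(y)}$ of a portfolio $a$ under an output distribution $q$. The proof rests on three points:
\begin{itemize}
\item \emph{Above $\mathrm{I}(A)$, one distribution answers every portfolio.} If $r>\mathrm{I}(A)$, some $q$ has $\langle q,2^{-a}\rangle\ge2^{-r}$ for all $a\in A$. Multiplying this inequality over the $n$ rounds gives the upper bound.
\item \emph{Below $\mathrm{I}(A)$, every distribution is answered by some portfolio.} If $r<\mathrm{I}(A)$ and the concavity condition holds, every $q$ has an $a\in A$ with $\langle q,2^{-a}\rangle\le2^{-r}$.
\item \emph{The quantifiers need not be exchanged.} Letting $a$ depend on $q$ is enough to construct a code. The distribution $q$ is supplied by the codewords already chosen, and $a$ determines the next letter of the next codeword. This step replaces the minimax theorem and random coding together.
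\end{itemize}

Section \ref{sec:previous} discusses earlier work, and Section \ref{sec:example} illustrates the construction on a noiseless channel. Section \ref{sec:game} recalls the game. Section \ref{sec:capacity} states the theorem and proves the upper bound, and Section \ref{sec:achievability} proves achievability. The entire proof is in these last two sections.

\smallskip

\begin{rem}
No result of \cite{li2026} and no coding theorem is assumed. We use the inequalities of Jensen, Markov and Chebyshev, and the separation of a point from an open convex set. As in \cite{li2026}, probability is only a tool in the proofs, and the strategy we construct wins against every output sequence.
\end{rem}

\subsection*{Notations}

We write $\log$ for $\log_{2}$, $[L]$ for $\{1,\ldots,L\}$, and $y^{i}$ for $(y_{1},\ldots,y_{i})$. The alphabets $\mathcal{X},\mathcal{Y}$ are finite and nonempty, and $\Delta_{\mathcal{Y}}$ is the probability simplex on $\mathcal{Y}$. Operations on vectors, such as $2^{-a}$ or $q+\eta$, act entrywise. The all-one vector is $\mathbf{1}$, while $\mathbf{1}\{\cdot\}$ is an indicator. Let $\langle p,a\rangle:=\sum_{y}p(y)a(y)$ and $p^{\circ}:=\{a\in\mathbb{R}^{\mathcal{Y}}:\langle p,a\rangle\le0\}$. The divergence $D(p\Vert q):=\sum_{y:\,p(y)>0}p(y)\log(p(y)/q(y))$ may be $\infty$. A \emph{measure} $Q$ on $\mathcal{Y}^{n}$ is a nonnegative vector, with total mass $|Q|$. We use the conventions $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$.

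\section{Previous Works}\label{sec:previous}

\subsection{The Original Proof}

The only earlier proof of the theorem that we know of is in \cite{li2026}. There, the upper bound is obtained by writing the winning condition as a degradedness relation between cones, and then applying monotonicity and additivity properties of $\mathrm{I}$ and a form of Fano's inequality. Achievability is first proved for polyhedral channels by reduction to Shannon's theorem. It is extended to the general case through a mutual information formula for $\mathrm{I}$, whose proof uses Sion's minimax theorem \cite{sion1958}, the information radius formula for capacity \cite{kemperman1974}, and a covering of the cone in the Hausdorff metric.

We keep two ideas from \cite{li2026}, and prove both below. One is that concavity places each portfolio in a halfspace contained in its cone (Proposition \ref{prop:halfspace}). The other is the martingale strategy which turns an error probability into a guaranteed bound on the loss, and which goes back to Ville \cite{ville1939} and Shafer and Vovk \cite{shafer2001}. The remaining steps are replaced.

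\subsection{Short Proofs and Greedy Codes}

Decoding by a threshold on a log-likelihood ratio appears in \cite{feinstein1954,shannon1957}, and a particularly short random coding proof is given by Lomnitz and Feder \cite{lomnitz2012}. Adding codewords one at a time is due to Feinstein \cite{feinstein1954}; see also \cite{ogawa2002}. Closest to our packing step is the greedy algorithm of Barman and Fawzi \cite{barman2018}, which adds the codeword that is most distinguishable from those already chosen.

These arguments find good codewords by averaging over an input distribution (in \cite{barman2018}, the solution of a linear program). To use them here, one must also produce such a distribution from the definition of $\mathrm{I}(A)$, which calls for a duality or optimality argument. Proposition \ref{prop:codeword} finds the next codeword without one. We have not seen this route to achievability before, although its reweighting device is familiar from the method of conditional expectations \cite{erdos1973} and the weighted majority algorithm \cite{littlestone1994}.

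\subsection{Change of Measure}

Testing a code against a fixed output distribution is a standard converse technique, developed in general form as the meta-converse \cite{polyanskiy2010}. Our upper bound applies it to the payoff of the encoder. Inequality (\ref{eq:above}) below is an instance of the easy half of the Gibbs (Donsker--Varadhan) variational formula for divergence \cite{donsker1975}.

\section{Motivating Example: The Noiseless Channel}\label{sec:example}

Suppose the channel is binary and noiseless, and fewer than $2^{n}$ codewords of length $n$ have been chosen. A new codeword can be found as follows. Take as its first bit a least popular first bit among the old codewords, and discard the old codewords which disagree with it. Take as its second bit a least popular second bit among the survivors, and so on. Each step at least halves the number of survivors, so after $n$ steps none is left. The new word therefore differs from all the old ones.

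In general, the old codewords are replaced by the sum of their output distributions, and discarding is replaced by multiplying this measure by $2^{-a(y_{i})}$ for a suitable portfolio $a$. The total mass then shrinks by a factor $2^{r}$ at each letter, where $r$ is any number below $\mathrm{I}(A)$.

\section{The Channel Coding Game}\label{sec:game}

All definitions in this section and the next are those of \cite{li2026}.

\smallskip

\begin{defn}
A set $A\subseteq\mathbb{R}^{\mathcal{Y}}$, possibly empty, is a \emph{pricing downward closed (DC) cone} if $\gamma a-b\in A$ whenever $a\in A$, $\gamma\ge0$ and $b\in\mathbb{R}_{\ge0}^{\mathcal{Y}}$. Its elements are \emph{portfolios}. A \emph{game-theoretic channel} $W$ assigns a pricing DC cone $W(x)\subseteq\mathbb{R}^{\mathcal{Y}}$ to each $x\in\mathcal{X}$.
\end{defn}

\smallskip

Given a message, the encoder commits to inputs $x_{1},\ldots,x_{n}$. In round $i$, knowing the past outputs, it picks $w_{i}\in W(x_{i})$. The adversary then picks $y_{i}$, and the encoder is paid $w_{i}(y_{i})$. A decoding error costs $1$.

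\smallskip

\begin{defn}
Let $n,L$ be positive integers and $0<\epsilon<1$. A \emph{strategy} for the game $(W,n,L,\epsilon)$ consists of inputs $x_{i}(m)\in\mathcal{X}$ and portfolios $w_{i}(m,y^{i-1})\in W(x_{i}(m))$, for all $m\in[L]$, $i\in[n]$, $y^{i-1}\in\mathcal{Y}^{i-1}$, together with a decoder $\hat{m}:\mathcal{Y}^{n}\to[L]$. It is \emph{winning} if, for all $m$ and $y^{n}$,
\begin{equation}
\sum_{i=1}^{n}w_{i}(m,y^{i-1})(y_{i})\;\ge\;\mathbf{1}\{\hat{m}(y^{n})\neq m\}-\epsilon.\label{eq:win}
\end{equation}
A rate $R\ge0$ is \emph{achievable} if, for each $0<\epsilon<1$, the game $(W,n,\lfloor2^{nR}\rfloor,\epsilon)$ has a winning strategy for infinitely many $n$. The \emph{capacity} $\mathrm{C}(W)$ is the supremum of the achievable rates.
\end{defn}

\section{The Capacity Theorem and the Upper Bound}\label{sec:capacity}

\begin{defn}
The \emph{information capacity} of a pricing DC cone $A$ is
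\begin{equation}
\mathrm{I}(A):=\inf_{q\in\Delta_{\mathcal{Y}}}\,\sup_{a\in A}\,\inf_{p\in\Delta_{\mathcal{Y}}:\,\langle p,a\rangle\le0}D(p\Vert q).\label{eq:info}
\end{equation}
\end{defn}

\smallskip

The following is the main theorem of \cite{li2026}, including the variant with a bounded deficit which is stated there in a footnote.

\smallskip

\begin{thm}[Li \cite{li2026}]\label{thm:main}
Let $W$ be a game-theoretic channel with finite $\mathcal{X},\mathcal{Y}$, and let $A:=\bigcup_{x\in\mathcal{X}}W(x)$. Then
\[
\mathrm{C}(W)\le\mathrm{I}(A).
\]
The two sides are equal when $W$ is \emph{pointwise closed and concave}, meaning that each complement $\mathbb{R}^{\mathcal{Y}}\backslash W(x)$ is an open convex set. Both claims remain true if every partial sum of the payoffs in (\ref{eq:win}) is also required to be at least $-\epsilon$.
\end{thm}

\smallskip

If $A=\emptyset$, both sides are $-\infty$, so we assume $A\neq\emptyset$ from now on. The extra requirement can only lower the capacity. We therefore prove the upper bound without it, and achievability with it.

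\smallskip

\begin{IEEEproof}[Upper bound in Theorem \ref{thm:main}]
We may assume $\mathrm{I}(A)<\infty$. Fix $r>\mathrm{I}(A)$. By (\ref{eq:info}), there is a $q\in\Delta_{\mathcal{Y}}$ such that each $a\in A$ admits a $p\in\Delta_{\mathcal{Y}}$ with $\langle p,a\rangle\le0$ and $D(p\Vert q)<r$. By Jensen's inequality, for every $a\in A$,
\begin{equation}
\langle q,2^{-a}\rangle\ge\sum_{y:\,p(y)>0}p(y)\,2^{-a(y)-\log(p(y)/q(y))}\ge2^{-\langle p,a\rangle-D(p\Vert q)}\ge2^{-r}.\label{eq:above}
\end{equation}

Take a winning strategy for $(W,n,L,\epsilon)$, and let $Y_{1},\ldots,Y_{n}$ be i.i.d.\ with distribution $q$. Some message $m$ has $\mathbb{P}(\hat{m}(Y^{n})=m)\le1/L$. Writing $w_{i}=w_{i}(m,Y^{i-1})$, we have
\[
2^{-nr}\stackrel{(a)}{\le}\mathbb{E}\Big[\prod_{i=1}^{n}L^{-w_{i}(Y_{i})}\Big]\stackrel{(b)}{\le}L^{\epsilon}\,\mathbb{E}\big[L^{-\mathbf{1}\{\hat{m}(Y^{n})\neq m\}}\big]\stackrel{(c)}{\le}2L^{\epsilon-1},
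\]
where (a) applies (\ref{eq:above}) to $(\log L)w_{i}\in A$ conditionally on $Y^{i-1}$ for $i=n,\ldots,1$, (b) is (\ref{eq:win}), and (c) is by the choice of $m$. Thus $(1-\epsilon)\log L\le nr+1$. Setting $L=\lfloor2^{nR}\rfloor$ and letting $n\to\infty$, then $\epsilon\to0$, shows that every achievable $R$ is at most $r$. Finally, let $r\downarrow\mathrm{I}(A)$.
\end{IEEEproof}

\section{Achievability}\label{sec:achievability}

In this section, $W$ is pointwise closed and concave. If $\mathbf{1}\in W(x)$ for some $x$, then choosing $x$ and $\mathbf{1}$ in every round wins every game, so $\mathrm{C}(W)=\infty$ and we are done. Hence we assume that no $W(x)$ contains $\mathbf{1}$. The rate $0$ is achieved with zero portfolios, so it remains to achieve every $R$ with $0<R<\mathrm{I}(A)$. Fix such an $R$, and fix $r$ with $R<r<\mathrm{I}(A)$.

\subsection{Choosing One Letter}

The letters of our code will be the distributions whose entire halfspace is on offer:
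\[
\mathcal{P}:=\big\{p\in\Delta_{\mathcal{Y}}:\,p^{\circ}\subseteq W(x)\text{ for some }x\in\mathcal{X}\big\}.
\]
The next proposition is the only place where concavity is used.

\smallskip

\begin{prop}\label{prop:halfspace}
For every $a\in A$, there is a $p\in\mathcal{P}$ with $\langle p,a\rangle\le0$.
\end{prop}

\begin{IEEEproof}
Let $a\in W(x)$ and $N:=\mathbb{R}^{\mathcal{Y}}\backslash W(x)$. Since $W(x)$ is a DC cone without $\mathbf{1}$, the set $N$ contains $\mathbb{R}_{>0}^{\mathcal{Y}}$ and is invariant under positive scaling. As $N$ is open, convex and does not contain $a$, the separation theorem \cite[Thm.~11.2]{rockafellar1970} gives a vector $p\neq0$ with $\langle p,a\rangle<\langle p,b\rangle$ for all $b\in N$. Replacing $b$ by $\gamma b$ and letting $\gamma\to0$ and $\gamma\to\infty$ gives
\[
\langle p,a\rangle\le0\le\langle p,b\rangle\quad\text{for all }b\in N.
\]
In particular, $p$ has nonnegative entries, and we normalize it to lie in $\Delta_{\mathcal{Y}}$. Because $N$ is open, the second inequality is strict. Hence $p^{\circ}\subseteq W(x)$.
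\end{IEEEproof}

\smallskip

We now prove the counterpart of (\ref{eq:above}). The portfolio is a shifted log-likelihood ratio, smoothed so that it is bounded.

\smallskip

\begin{prop}\label{prop:letter}
There is a constant $B$ such that, for every $q\in\Delta_{\mathcal{Y}}$, there exist $p\in\mathcal{P}$ and $a\in[-B,B]^{\mathcal{Y}}$ with
\[
\langle p,a\rangle\le0\qquad\text{and}\qquad\langle q,2^{-a}\rangle\le2^{-r}.
\]
\end{prop}

\begin{IEEEproof}
Fix $\eta>0$ so small that $c:=1+\eta|\mathcal{Y}|$ satisfies $r+2\log c<\mathrm{I}(A)$. Given $q$, let $\tilde{q}:=(q+\eta)/c\in\Delta_{\mathcal{Y}}$. By (\ref{eq:info}), some $b\in A$ is such that $D(p\Vert\tilde{q})>r+2\log c$ for every $p\in\Delta_{\mathcal{Y}}$ with $\langle p,b\rangle\le0$. By Proposition \ref{prop:halfspace}, one such $p$ lies in $\mathcal{P}$. Take
\[
a:=r+\log c+\log\frac{q+\eta}{p+\eta}.
\]
Its entries are at most $B:=r+\log c+\log(1+1/\eta)$ in absolute value. Using $p+\eta\ge p$ in the first line and $q+\eta\ge q$ in the second,
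\begin{align*}
\langle p,a\rangle & \le r+2\log c-D(p\Vert\tilde{q})<0,\\
\langle q,2^{-a}\rangle & \le2^{-r}c^{-1}\sum_{y}(p(y)+\eta)=2^{-r}.
\end{align*}
\end{IEEEproof}

\subsection{Choosing One Codeword}

A \emph{codeword} is a product distribution $P=p_{1}\times\cdots\times p_{n}$ on $\mathcal{Y}^{n}$ with every $p_{i}\in\mathcal{P}$. The key step is that any measure on $\mathcal{Y}^{n}$, whether or not it is a product, can be told apart from some codeword at rate $r$.

\smallskip

\begin{prop}\label{prop:codeword}
For every measure $Q$ on $\mathcal{Y}^{n}$, there exist a codeword $P$ and a set $T\subseteq\mathcal{Y}^{n}$ with
\[
P(T^{\mathrm{c}})\le B^{2}n^{-1/3}\qquad\text{and}\qquad Q(T)\le2^{n^{2/3}-nr}|Q|.
\]
\end{prop}

\begin{IEEEproof}
Let $Q_{0}:=Q$. For $i=1,\ldots,n$, let $q_{i}$ be the distribution of the $i$-th coordinate under $Q_{i-1}/|Q_{i-1}|$ (any distribution if $Q=0$). Apply Proposition \ref{prop:letter} to $q_{i}$ to obtain $p_{i}$ and $a_{i}$, and set
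\[
Q_{i}(y^{n}):=Q_{i-1}(y^{n})\,2^{-a_{i}(y_{i})}.
\]
Then $|Q_{i}|=|Q_{i-1}|\,\langle q_{i},2^{-a_{i}}\rangle\le2^{-r}|Q_{i-1}|$. With $S(y^{n}):=\sum_{i=1}^{n}a_{i}(y_{i})$, it follows that
\[
\sum_{y^{n}}Q(y^{n})\,2^{-S(y^{n})}=|Q_{n}|\le2^{-nr}|Q|.
\]
Take $P:=p_{1}\times\cdots\times p_{n}$ and $T:=\{y^{n}:S(y^{n})\le n^{2/3}\}$. Markov's inequality gives the bound on $Q(T)$. Under $P$, the terms of $S$ are independent, so $S$ has mean at most $0$ and variance at most $nB^{2}$. Chebyshev's inequality gives the bound on $P(T^{\mathrm{c}})$.
\end{IEEEproof}

\subsection{The Winning Strategy}

\begin{IEEEproof}[Achievability in Theorem \ref{thm:main}]
Fix $0<\epsilon<1$, and let $L:=\lfloor2^{nR}\rfloor$. Since $R<r$, every sufficiently large $n$ satisfies
\[
B^{2}n^{-1/3}+2L\cdot2^{n^{2/3}-nr}\le\epsilon/2.
\]

We first build the code. For $k=1,\ldots,2L$ in turn, apply Proposition \ref{prop:codeword} to the sum $Q=\sum_{m<k}P_{m}$ of the earlier codewords, which has mass $k-1$. This gives a codeword $P_{k}$ and a set $T_{k}$ with
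\begin{equation}
P_{k}(T_{k}^{\mathrm{c}})+\sum_{m<k}P_{m}(T_{k})\le\epsilon/2.\label{eq:greedy}
\end{equation}
Let $\hat{m}(y^{n})$ be the \emph{largest} $k$ with $y^{n}\in T_{k}$, or $1$ if there is none. If $\hat{m}(y^{n})\neq m$, then $y^{n}$ lies outside $T_{m}$ or inside a later $T_{k}$. Summing (\ref{eq:greedy}) over $k$, we obtain
\[
\sum_{m=1}^{2L}P_{m}(\hat{m}\neq m)\le\sum_{m=1}^{2L}\Big(P_{m}(T_{m}^{\mathrm{c}})+\sum_{k>m}P_{m}(T_{k})\Big)\le L\epsilon.
\]
So at least $L$ indices satisfy $P_{m}(\hat{m}\neq m)\le\epsilon$. Keep $L$ of them, rename them $1,\ldots,L$, and let the decoder output $1$ in place of any discarded index. The bound $P_{m}(\hat{m}\neq m)\le\epsilon$ now holds for every $m\in[L]$.

We then hedge. Fix a message $m$, and write $P_{m}=p_{1}\times\cdots\times p_{n}$. The encoder commits to inputs $x_{i}$ with $p_{i}^{\circ}\subseteq W(x_{i})$. Define, backwards in time and for all output sequences,
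\[
V_{n}(y^{n}):=\mathbf{1}\{\hat{m}(y^{n})\neq m\},\qquad V_{i-1}(y^{i-1}):=\sum_{y}p_{i}(y)V_{i}(y^{i-1},y).
\]
All these values are nonnegative, and $V_{0}=P_{m}(\hat{m}\neq m)\le\epsilon$. In round $i$, the encoder picks
\[
w_{i}(y):=V_{i}(y^{i-1},y)-V_{i-1}(y^{i-1}),
\]
which lies in $W(x_{i})$ because $\langle p_{i},w_{i}\rangle=0$. Whatever the adversary plays, the total payoff after $i$ rounds is
\[
V_{i}(y^{i})-V_{0}\ge V_{i}(y^{i})-\epsilon.
\]
This is at least $-\epsilon$ for every $i$, and for $i=n$ it gives (\ref{eq:win}). Hence $R$ is achievable, and $\mathrm{C}(W)\ge\mathrm{I}(A)$.
\end{IEEEproof}

\smallskip

\begin{rem}
Two hypotheses of Theorem \ref{thm:main} can be dropped. The finiteness of $\mathcal{X}$ was never used. Also, the complements of the $W(x)$ need only be convex. Without openness, weak separation of $a$ from $N$ \cite[Thm.~11.3]{rockafellar1970} in the proof of Proposition \ref{prop:halfspace} still gives $p\in\Delta_{\mathcal{Y}}$ with $\langle p,a\rangle\le0$ and $\{w:\langle p,w\rangle<0\}\subseteq W(x)$. Use this weaker inclusion to define $\mathcal{P}$, build the code for $\epsilon/2$, and subtract $\epsilon/(2n)$ from each portfolio $w_{i}$.
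\end{rem}

\end{document}
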